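\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\dg}{\mathsf{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ranks}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Quarter-indices of brane junctions and their S-duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns the quarter-indices of five-brane junctions in four-dimensional $\mathcal N=4$ super Yang--Mills theory with unitary gauge groups. Quarter-indices are multiple $q$-hypergeometric integrals. On the basis of S-duality, D.~Gaiotto and T.~Okazaki conjectured three families of identities between them: triality of Y-junctions, self-duality of NS5$'$--D5 junctions, and duality between NS5--NS5$'$ and D5--D5$'$ junctions. We establish the three families for arbitrary ranks. We also show that, up to an explicit factor, the NS5$'$--D5 index is symmetric in all four of its ranks.

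The first two families follow from two transformations of an integral with two Macdonald weights. One exchanges the two ranks. The other lowers a rank by taking a residue outside the domain where the integral is defined. For the third family, we trade the largest integral for a bilateral series and identify the result with the trace of a Macdonald difference operator.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation from S-duality}

Dualities of supersymmetric gauge theories predict many identities between special functions. One such duality, the \emph{S-duality} of four-dimensional $\mathcal N=4$ super Yang--Mills theory, acts on boundary conditions and interfaces \cite{GW}. It therefore also acts on the two-dimensional \emph{junctions} along which several interfaces meet. Gaiotto and Rap\v{c}\'ak \cite{GR} attached vertex algebras $Y_{L,M,N}$ to trivalent junctions and predicted a triality permuting their labels.

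Gaiotto and Okazaki \cite{GO} attached to a junction a generating function of local operators, called its \emph{quarter-index}. For a trivalent junction, it is a deformation of the character of $Y_{L,M,N}$ by one more parameter. They conjectured that S-dual junctions have equal quarter-indices. Since the number of integration variables depends on the duality frame, these conjectures are transformation formulas between integrals of different dimensions. Our goal is to prove them.

\subsection{Junctions and their quarter-indices}\label{sec: defs}

Let $t^{1/2}$ and $v=p^{1/2}$ lie in the unit disc, put $q^{1/2}=t^{1/2}p^{1/2}$, and let $|x|=1$. In terms of the fugacity $t_{\mathrm{GO}}$ of \cite{GO}, we have $t=q^{1/2}t_{\mathrm{GO}}^{2}$ and $p=q^{1/2}t_{\mathrm{GO}}^{-2}$. Set
\[
\Phi(z)=\prod_{i\ge0}(1-zq^i),\qquad \Phi_2(z)=\prod_{j\ge 0}\Phi(zt^j),\qquad F(z)=\Phi(q^{1/2}z^{\pm}),
\]
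where $\pm$ indicates the product over both signs. These functions are extended to tuples by taking the product over all entries. If $u$ and $s$ are tuples, then $us$ and $u/s$ are the tuples of \emph{all} products $u_is_j$ and quotients $u_i/s_j$, and $\det u=\prod_iu_i$.

Let $ds$ be the Haar probability measure on the unit torus $\TT^n$. A corner, a half-space, and a full space of $U(n)$ gauge theory contribute the measures
\[
d\nu_n=\frac{\Phi(q)^n}{n!}\prod_{i\ne j}\Phi(s_i/s_j)\,ds,\qquad
d\mu^t_n=\frac{d\nu_n}{\Phi(ts/s)},\qquad
d\omega_n=\frac{\Phi(qs/s)\,d\nu_n}{\Phi(ts/s)\Phi(ps/s)}.
\]
The second is the Macdonald weight, of total mass $\sI^t_n=\prod_{j=1}^n\Phi(pt^j)/\Phi(t^j)$. A superscript $p$ in place of $t$ always means that $t$ and $p$ are interchanged. For $|\alpha_\pm|,|\beta_\pm|<1$, let
\begin{multline}\label{eq: J}
J_{L,K}(\alpha_+,\alpha_-,\beta_+,\beta_-)\\
=\iint \frac{\Phi(tv(u/s)^{\pm})}{\Phi(v(u/s)^{\pm})}\,
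\frac{\Phi(v\beta_+u)\Phi(v\beta_-/u)}{\Phi(\alpha_+u)\Phi(\alpha_-/u)}\,
\frac{\Phi(v\alpha_+s)\Phi(v\alpha_-/s)}{\Phi(\beta_+s)\Phi(\beta_-/s)}\,d\mu^t_L(u)\,d\mu^t_K(s).
\end{multline}

The five-branes of a junction cut the plane into regions, and each region carries a nonnegative integer, its rank. We now assemble the quarter-indices from the building blocks of \cite{GO}. Our theorems are statements about the integrals displayed here, and their proofs use no physical input.

\smallskip\noindent\emph{The NS5$'$--D5 junction.} There are four regions, with ranks $\ranks NMLK$. Let $d=|N-L|$ and $e=|M-K|$. Then
\[
\sX\ranks NMLK=\frac{E\cdot J_{\min(N,L),\min(M,K)}\big(t^{\frac{d+1}2},\,t^{\frac{d+1}2},\,t^{\frac{e+1}2}x^{-1},\,t^{\frac{e+1}2}x\big)}{\prod_{j=1}^d\Phi(t^j)\prod_{j=1}^e\Phi(t^j)},
\]
where $E=\prod_{j=1}^{\min(d,e)}\Phi(q^{1/2}t^{(|d-e|+2j-1)/2}x^{\pm})$ if $(N-L)(M-K)>0$, and $E=1$ otherwise.

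\smallskip\noindent\emph{The Y-junction.} There are three regions, with ranks $L,M,N$. Let $e=|N-M|$. Then
\[
\sY_{L,M,N}=\frac{J_{L,\min(M,N)}\big(0,\,0,\,t^{\frac{e+1}2},\,t^{\frac{e+1}2}\big)}{\prod_{j=1}^e\Phi(t^j)}.
\]

\smallskip\noindent\emph{The NS5--NS5$'$ and D5--D5$'$ junctions.} There are four regions, and cancellation of gauge anomalies requires $N+K=L+M$. After a reflection we may assume that $K$ is the smallest rank, so that $L=K+l$, $M=K+m$, and $N=K+l+m$ with $l,m\ge0$. The NS5--NS5$'$ junction has index
\[
\sN_{K;l,m}=\int\frac{F(w/y)\,F(u/s)\,F\big(x\frac{\det w\det y}{\det u\det s}\big)\;d\nu_N(w)\,d\nu_L(u)\,d\nu_M(s)\,d\nu_K(y)}
{\Phi(t^{1/2}(w/u)^\pm)\,\Phi(t^{1/2}(y/s)^\pm)\,\Phi(p^{1/2}(w/s)^\pm)\,\Phi(p^{1/2}(y/u)^\pm)}.
\]
With $\alpha=t^{(l+1)/2}$ and $\beta=p^{(m+1)/2}$, the dual D5--D5$'$ junction has index
\[
\sD_{K;l,m}=\sI^t_l\,\sI^p_m\,\Phi(\alpha\beta x^\pm)\int\frac{\Phi(p\alpha s^\pm)}{\Phi(\alpha s^\pm)}\,\frac{\Phi(t\beta (xs)^\pm)}{\Phi(\beta (xs)^\pm)}\,d\omega_K(s).
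\]

\subsection{Main theorems}

Our results are the following.

\begin{theorem}\label{thm: X}
The quotient
\[
\sX\ranks NMLK\Big/\Phi_2\big(q^{1/2}t^{(1+|N+K-L-M|)/2}x^\pm\big)
\]
is a symmetric function of $N,M,L,K$. In particular, $\sX\ranks NMLK=\sX\ranks LNKM$.
\end{theorem}

\begin{theorem}\label{thm: Y}
The index $\sY_{L,M,N}$ is a symmetric function of $L,M,N$.
\end{theorem}

\begin{theorem}\label{thm: N}
For all $K,l,m\ge0$, we have $\sN_{K;l,m}=\sD_{K;l,m}$.
\end{theorem}

The last assertion of Theorem \ref{thm: X} is the duality proposed in \cite[\S4.5]{GO}. The first assertion is stronger, because most permutations of the four regions are not symmetries of the square. Theorem \ref{thm: Y} is the triality proposed in \cite[\S6.4]{GO}. Theorem \ref{thm: N} covers the configurations proposed in \cite[\S5]{GO}, for which one of $K,l,m$ is zero, and all remaining ranks with $N+K=L+M$.

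In \cite{GO}, some examples are proved and many others are tested by series expansion. The cases in which one side is an infinite product reduce to classical evaluations. For instance, $\sY_{N,0,0}=\sY_{0,0,N}$ follows from a $q$-Selberg integral of the type found in \cite{TV}, as explained in \cite[\S2.3.3]{HO}, and the case $K=0$ of Theorem \ref{thm: N} follows from an integral of Gustafson \cite{Gus94}. Hatsuda and Okazaki \cite{HO} recently proved orthosymplectic analogs with a single nonzero rank. Macdonald polynomials have been applied to bulk and boundary indices in \cite{Hat,HLO,Oka}. On the vertex algebra side, Creutzig and Linshaw \cite{CL} proved triality when one label is zero; the corresponding characters only see the specialization $t=q$. We know of no earlier proof of the three dualities for general ranks.

\subsection{Exchange and reduction of ranks}

To prove Theorem \ref{thm: X}, we let the four parameters of \eqref{eq: J} vary continuously and normalize the integral as
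\begin{equation}\label{eq: Z}
Z_{L,K}=\frac{\Phi_2(\alpha_+\alpha_-)\,\Phi_2(\beta_+\beta_-)}{\Phi_2(v\alpha_+\beta_-)\,\Phi_2(v\alpha_-\beta_+)}\,J_{L,K}.
\end{equation}
Theorem \ref{thm: exchange} expands $Z_{L,K}$ as a sum over pairs of partitions in which $L$ and $K$ visibly play the same role. This exchange alone is not enough, because it can move the parameters out of the unit polydisc and onto a pole of $J_{L,K}$. The prefactor in \eqref{eq: Z} cancels the pole, and Theorem \ref{thm: reduction} identifies the resulting value with an integral of smaller rank. Residues of this kind implement the Higgsing of \cite{GRR,GO}. In \cite{BD}, the same device of cancelling a pole before specializing is used to compare vertex functions of flag varieties.

Two exchanges and one reduction give Theorem \ref{thm: X}. Theorem \ref{thm: Y} follows by sending one rank to infinity.

\subsection{Connection with 't Hooft operators}

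To prove Theorem \ref{thm: N}, we first evaluate the integral over $w$ as a sum over $\Z^K$. In each term, the integrals over $u$ and $s$ decouple, and we recognize each as a coefficient of a Macdonald difference operator in $y$. The sum over $\Z^K$ composes the two operators. It then remains to show that a certain trace takes the same value on a Macdonald operator and on multiplication by its eigenvalue polynomial. This is the S-duality of 't Hooft and Wilson line indices, tested in \cite{GKL}. We prove the statement we need in Proposition \ref{prop: tHooft}.

\subsection{Outline of the paper}

In \S\ref{sec: mac}, we collect facts about Macdonald polynomials. In \S\ref{sec: exchange} and \S\ref{sec: reduction}, we prove the exchange and reduction formulas. In \S\ref{sec: tHooft}, we study traces and coefficients of Macdonald operators. In \S\ref{sec: bilateral}, we evaluate the integral over $w$. In \S\ref{sec: proofs}, we deduce the main theorems. Appendix \ref{app} works out rank one, where the exchange and reduction formulas are classical facts about Heine's series.

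\subsection{Further directions}

We treat unitary gauge groups only. General orthosymplectic junctions, proposed for study in \cite{GO,HO}, would require a substitute for Lemma \ref{lem: saal}. It would also be interesting to have a physical explanation of the full symmetric group in Theorem \ref{thm: X}.

\subsection{Conventions and notation}\label{sec: conv}

All indices above are holomorphic functions of $(t^{1/2},p^{1/2})$ on the unit bidisc. It is therefore enough to prove each identity on a dense subset of a nonempty open subset of $(0,1)^2$. From now on, $t,p\in(0,1)$ are algebraically independent over $\mathbb Q$.

We write $\theta(z)=\Phi(z)\Phi(q/z)$ and $(z)_k=\Phi(z)/\Phi(q^kz)$ for $k\in\Z$. For $n\in\Z^K$, we write $q^ny=(q^{n_1}y_1,\dots,q^{n_K}y_K)$ and $|n|=\sum_in_i$. We decompose $n=n_+-n_-$ into its positive and negative parts and put $\|n\|=|n_+|+|n_-|$. Finally,
\[
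V(y)=\prod_{i<j}(y_j-y_i),\qquad V_n(y)=q^{-(K-1)|n|/2}\,\frac{V(q^ny)}{V(y)}.
\]

\section{Macdonald polynomials}\label{sec: mac}

\subsection{Orthogonality}

Let $P_\lambda$ and $Q_\lambda$ be the Macdonald symmetric functions with parameters $(q,t)$. They are dual bases for Macdonald's scalar product $\langle\,,\rangle$, and we denote adjoints by a star. For a box $\square=(i,j)$, let $\chi_\square=q^{j-1}t^{1-i}$, and let $(a)_\lambda=\prod_{\square\in\lambda}(1-a\chi_\square)$. By \cite[VI.4 and VI.9]{Mac},
\begin{align}
\sum_\lambda P_\lambda(u)Q_\lambda(s)&=\frac{\Phi(tus)}{\Phi(us)},\label{eq: cauchy}\\
\int P_\lambda(s)Q_\kappa(s^{-1})\,d\mu^t_n(s)&=\delta_{\lambda\kappa}\,\sI^t_n\,\frac{(t^n)_\lambda}{(pt^n)_\lambda}.\label{eq: orth}
\end{align}
Since $P_\lambda$ and $Q_\lambda$ have nonnegative coefficients, \eqref{eq: cauchy} converges absolutely and locally uniformly when all $|u_is_j|<1$.

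\subsection{Operators on symmetric functions}

Define diagonal operators by
\[
\dg P_\lambda=|\lambda|P_\lambda,\qquad \Delta(a)P_\lambda=(a)_\lambda P_\lambda,\qquad \Psi_n=\Delta(t^n)\Delta(pt^n)^{-1}.
\]
Then \eqref{eq: orth} says that $\int f(s)g(s^{-1})\,d\mu_n^t=\sI_n^t\langle g,\Psi_nf\rangle$ for all symmetric functions $f,g$.

Write $y$ for the variables. Let $\Gamma(a)$ be multiplication by $1/\Phi(ay)$, and put $G(a,b)=\Gamma(a)\Gamma(b)^{-1}$. By \cite[VI.7]{Mac},
\begin{equation}\label{eq: G}
G(a,b)P_\kappa=\sum_{\lambda\supseteq\kappa}Q_{\lambda/\kappa}\Big[\frac{a-b}{1-t}\Big]P_\lambda,
\end{equation}
and the same holds with $P$ and $Q$ interchanged. The bracket denotes the specialization sending the $k$th power sum to $(a^k-b^k)/(1-t^k)$. Writing the operators in terms of power sums gives
\begin{equation}\label{eq: comm}
w^{\dg}\,\Gamma(a)=\Gamma(wa)\,w^{\dg},\qquad \Gamma(a)\Gamma(b)^*=\Phi_2(ab)\,\Gamma(b)^*\Gamma(a).
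\end{equation}

\subsection{Difference operators}\label{sec: diffops}

Now let $y=(y_1,\dots,y_K)$, and let $T^n$ be the shift $y\mapsto q^ny$. We identify a subset $I\subseteq\{1,\dots,K\}$ with its indicator vector and put
\[
A_I(y)=\prod_{i\in I,\,j\notin I}t^{-1/2}\,\frac{ty_i-y_j}{y_i-y_j}.
\]
By \cite[VI.3--4]{Mac}, there is a homomorphism $f\mapsto D_f=D^t_f$ from symmetric Laurent polynomials in $s_1,\dots,s_K$ to difference operators such that
\[
D_{e_r}=\sum_{|I|=r}A_I(y)T^I,\qquad D_fP_\lambda=f\big(q^{\lambda_1}t^{\frac{K-1}2},\dots,q^{\lambda_K}t^{\frac{1-K}2}\big)P_\lambda .
\]
Here $e_r$ is the elementary symmetric polynomial. If $f$ is homogeneous of degree $r$, then $D_f$ only involves shifts with $|n|=r$. We extend $f\mapsto D_f$ coefficientwise to power series in auxiliary parameters.

\subsection{A Pfaff--Saalsch\"utz sum}

The following is the operator form of Rains' $q$-Pfaff--Saalsch\"utz sum for skew Macdonald polynomials \cite{Rains}; compare the five-term relation of \cite{GM}. We include a short proof.

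\begin{lemma}\label{lem: saal}
For indeterminates $a,b,c,w$, we have
\[
G(wa,wb)\,\frac{\Delta(a)}{\Delta(c)}\,G(wb,wc)=\frac{\Delta(b)}{\Delta(c)}\,G(wa,wc)\,\frac{\Delta(a)}{\Delta(b)}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq: comm}, we may take $w=1$. Let $\mathsf EP_\lambda=(\sum_{\square\in\lambda}\chi_\square)P_\lambda$. In any finite number of variables, $\mathsf E$ is an affine function of $D_{e_1}$. For the shift $T_i$ of $y_i$, we have $\Gamma(a)^{-1}T_i\Gamma(a)=(1-ay_i)T_i$ and $[T_i,e_1]=(q-1)y_iT_i$. Moreover, multiplication by $e_1$ adds one box to a partition. Hence
\[
\Gamma(a)^{-1}\mathsf E\,\Gamma(a)=\mathsf E+\frac{a}{1-q}[\mathsf E,e_1],\qquad \Delta(a)e_1\Delta(a)^{-1}=e_1-a[\mathsf E,e_1].
\]
It follows that $B(a)=\Gamma(a)\Delta(a)$ commutes with $(1-q)\mathsf E-e_1$. The latter is triangular in the basis $P_\lambda$, with distinct diagonal entries. So the triangular operators $B(a)$, $B(b)$, $B(c)$ commute with each other. The two sides of the lemma are
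\[
\Delta(b)B(b)^{-1}B(a)B(c)^{-1}B(b)\Delta(b)^{-1}\quad\text{and}\quad\Delta(b)B(c)^{-1}B(a)\Delta(b)^{-1},
\]
which are therefore equal.
\end{proof}

\section{Exchange of ranks}\label{sec: exchange}

In this section, we compute the Taylor series of $Z_{L,K}$ at the origin.

\begin{theorem}\label{thm: exchange}
As a power series in $\alpha_\pm$ and $\beta_\pm$,
\begin{multline}\label{eq: double sum}
Z_{L,K}=\sI^t_L\sI^t_K\,\frac{\Phi_2(\alpha_+\beta_-/v)}{\Phi_2(v\alpha_+\beta_-)}\sum_\kappa p^{|\kappa|}\sum_{\lambda\supseteq\kappa}
\frac{(t^L)_\kappa(t^K)_\kappa}{(pt^L)_\lambda(pt^K)_\lambda}\,P_{\lambda/\kappa}\Big[\frac{1-p}{1-t}\Big]Q_{\lambda/\kappa}\Big[\frac{1-p}{1-t}\Big]\\
\times\prod_{\square\in\lambda/\kappa}(\beta_--vt^L\alpha_-\chi_\square)(v^{-1}\alpha_+-t^K\beta_+\chi_\square),
\end{multline}
where the sum over $\kappa$ converges coefficientwise. Consequently,
\begin{equation}\label{eq: exchange}
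Z_{L,K}(\alpha_+,\alpha_-,\beta_+,\beta_-)=Z_{K,L}(\alpha_+,\,t^{L-K}\alpha_-,\,t^{K-L}\beta_+,\,\beta_-).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq: cauchy}, the first factor in \eqref{eq: J} equals
\[
\sum_{\kappa,\lambda}v^{|\kappa|+|\lambda|}P_\kappa(s)Q_\kappa(u^{-1})P_\lambda(u)Q_\lambda(s^{-1}),
\]
with absolute and uniform convergence on the torus. Each Taylor coefficient of the other two factors is a Laurent polynomial. Integrating term by term with \eqref{eq: orth} gives $J_{L,K}=\sI_L^t\sI_K^t\sum_\kappa\langle Q_\kappa,\mathcal OP_\kappa\rangle$, where
\[
\mathcal O=v^{\dg}\,G(\alpha_-,v\beta_-)^*\,\Psi_L\,G(\alpha_+,v\beta_+)\,v^{\dg}\,G(\beta_-,v\alpha_-)^*\,\Psi_K\,G(\beta_+,v\alpha_+).
\]
Using \eqref{eq: comm}, move the second $v^{\dg}$ to the far left and then interchange the two operators between $\Psi_L$ and $\Psi_K$. Since $v^2=p$, the result is
\[
\mathcal O=\frac{\Phi_2(\alpha_+\beta_-/v)\,\Phi_2(v\alpha_-\beta_+)}{\Phi_2(\alpha_+\alpha_-)\,\Phi_2(\beta_+\beta_-)}\;p^{\dg}\,S_L(\beta_-,v\alpha_-)^*\,S_K(\alpha_+/v,\beta_+),
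\]
where $S_n(\xi,\eta)=G(\xi,\eta)\Psi_nG(\eta,p\xi)$.

Now apply Lemma \ref{lem: saal} with $a=t^n$, $b=t^n\eta/\xi$, $c=pt^n$, and $w=\xi t^{-n}$. Together with \eqref{eq: G}, it gives
\[
S_n(\xi,\eta)P_\kappa=\sum_{\lambda\supseteq\kappa}\frac{(t^n)_\kappa}{(pt^n)_\lambda}\,Q_{\lambda/\kappa}\Big[\frac{1-p}{1-t}\Big]\prod_{\square\in\lambda/\kappa}(\xi-t^n\eta\chi_\square)\;P_\lambda,
\]
and the same formula with $P$ and $Q$ interchanged. Pairing $S_L(\beta_-,v\alpha_-)Q_\kappa$ with $S_K(\alpha_+/v,\beta_+)P_\kappa$ proves \eqref{eq: double sum}. The right side of \eqref{eq: double sum} is symmetric in $L$ and $K$ when $\alpha_+$, $\beta_-$, $t^L\alpha_-$, and $t^K\beta_+$ are held fixed. This is \eqref{eq: exchange}.
\end{proof}

\section{Reduction of ranks}\label{sec: reduction}

In this section, we continue $Z_{L,K}$ in the variable $\alpha_-$ to the polydisc
\[
\cU=\{|\alpha_+|<1,\ |\beta_\pm|<1,\ |\alpha_-|<v^{-1}\}.
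\]
We use the usual residue calculus for Selberg-type integrals; compare \cite{TV,DS}.

\subsection{Crossing one circle}

\begin{lemma}\label{lem: crossing}
Let $n\ge1$, and let $g(u;a)$ be symmetric in $u$ and holomorphic near $\TT^n\times\{|a|=1\}$. The integral $\int g\,\Phi(a/u)^{-1}d\mu^t_n$ continues holomorphically from $|a|<1$ across the unit circle. For $|a|$ slightly larger than $1$, the continuation equals
\[
\int\frac{g(u;a)}{\Phi(a/u)}\,d\mu^t_n(u)+\frac1{\Phi(t)}\int g(a,u;a)\,\frac{\Phi(u/a)}{\Phi(tu/a)\Phi(ta/u)}\,d\mu^t_{n-1}(u).
\]
\end{lemma}

\begin{proof}
For small $\varepsilon>0$, the continuation is the integral over $|u_i|=1+\varepsilon$. Take $1<|a|<1+\varepsilon$ and shrink the circles one at a time. The only pole crossed is at $u_i=a$. Once this residue is taken, the factor $\Phi(a/u_j)$ in the measure removes the pole at $u_j=a$ for every $j\ne i$, so the other circles can be shrunk freely. By symmetry, the $n$ residues are equal. Their sum is the second term.
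\end{proof}

\subsection{The reduction formula}

\begin{theorem}\label{thm: reduction}
The function $Z_{L,K}$ extends holomorphically to $\cU$. If $1\le r\le L$, then at every point of $\cU$ with $\alpha_+\alpha_-=t^{1-r}$ we have
\begin{equation}\label{eq: reduction}
Z_{L,K}(\alpha_+,\alpha_-,\beta_+,\beta_-)=Z_{L-r,K}(t^r\alpha_+,\,t^r\alpha_-,\,\beta_+,\,\beta_-).
\end{equation}
\end{theorem}

\begin{proof}
For $s\in\TT^K$, consider the function of one variable
\[
h(z)=\frac{\Phi(tv(z/s)^\pm)}{\Phi(v(z/s)^\pm)}\,\Phi(v\beta_+z)\Phi(v\beta_-/z),
\]
extended multiplicatively to tuples. It is holomorphic for $v<|z|<v^{-1}$. For $0\le j\le L$, let
\[
R_j=\frac{\Phi_2(t^j\alpha_+\alpha_-)}{\prod_{i=1}^j\Phi(t^i)}\prod_{i=0}^{j-1}h(t^i\alpha_-)\int\frac{h(u)\,\Phi(t^{1-j}u/\alpha_-)}{\Phi(\alpha_+u)\,\Phi(tu/\alpha_-)\,\Phi(t^j\alpha_-/u)}\,d\mu^t_{L-j}(u).
\]
We consider $R_0$ on $\cU$, and $R_j$ for $j\geq1$ on the part of $\cU$ where $|t^{j-1}\alpha_-|>1$. Since $q|\alpha_-|<1$, each $R_j$ is holomorphic there away from $|t^j\alpha_-|=1$. For $j=L$ there is no integral and no exceptional circle.

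When $|\alpha_-|<1$, the function $R_0$ is $\Phi_2(\alpha_+\alpha_-)$ times the integral over $u$ in \eqref{eq: J}. For $j<L$, Lemma \ref{lem: crossing} with $a=t^j\alpha_-$ shows that $R_j$ continues across its exceptional circle to $R_j+R_{j+1}$. Hence $R_0$ continues from $|\alpha_-|<1$ to all of $\cU$, and for $k\ge1$ the continuation equals $\sum_{j\le\min(k,L)}R_j$ where $t^{1-k}<|\alpha_-|<t^{-k}$. It is continuous in $s$, and the denominator of \eqref{eq: Z} has no zeros on $\cU$. Integrating over $s$ proves the first assertion.

The hypersurface $\alpha_+\alpha_-=t^{1-r}$ in $\cU$ is connected. So it is enough to prove \eqref{eq: reduction} on its open subset where $t^{1-r}<|\alpha_-|<t^{-r}$. There $R_j=0$ for $j<r$, because $\Phi_2(t^{j+1-r})=0$. Since $t^{1-r}/\alpha_-=\alpha_+$, the remaining term is
\[
R_r=\Phi_2(t^{r+1})\prod_{i=0}^{r-1}h(t^i\alpha_-)\int\frac{h(u)\,d\mu^t_{L-r}(u)}{\Phi(t^r\alpha_+u)\,\Phi(t^r\alpha_-/u)}.
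\]
The inverses of $\alpha_-,\dots,t^{r-1}\alpha_-$ are $t^{r-1}\alpha_+,\dots,\alpha_+$, so the product telescopes:
\[
\prod_{i=0}^{r-1}h(t^i\alpha_-)=\frac{\Phi(vt^r\alpha_+s)\,\Phi(vt^r\alpha_-/s)}{\Phi(v\alpha_+s)\,\Phi(v\alpha_-/s)}\cdot\frac{\Phi_2(v\alpha_+\beta_-)\,\Phi_2(v\alpha_-\beta_+)}{\Phi_2(vt^r\alpha_+\beta_-)\,\Phi_2(vt^r\alpha_-\beta_+)}.
\]
The first quotient replaces $\alpha_\pm$ by $t^r\alpha_\pm$ in the last factor of \eqref{eq: J}. The second does the same in the denominator of \eqref{eq: Z}. Finally, $t^{r+1}=(t^r\alpha_+)(t^r\alpha_-)$. This proves \eqref{eq: reduction}.
\end{proof}

\section{Wilson and 't Hooft operators}\label{sec: tHooft}

In this section, we prove two properties of the operators $D_f$ from \S\ref{sec: diffops}. Fix $K\ge1$. Let $\cA$ be the algebra generated by the $D_f$ and by multiplication by symmetric Laurent polynomials in $y$. We write its elements as finite sums $O=\sum_nO_n(y)T^n$. Every element of $\cA$ preserves the space of symmetric Laurent polynomials.

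\subsection{A trace}

Let $\mathcal R$ be the ring obtained from $\C[y^{\pm1}]$ by inverting all $y_i-q^ky_j$ with $i\ne j$ and $k\in\Z$.

\begin{lemma}\label{lem: poles}
Let $O\in\cA$. Then $O_n\in\mathcal R$ has at most simple poles, and it is divisible in $\mathcal R$ by $1-tq^ky_i/y_j$ whenever $0\le k<n_i-n_j$.
\end{lemma}

\begin{proof}
Membership in $\mathcal R$ and divisibility hold for the generators. They pass to each term $O_n(y)O'_{n'}(q^ny)$ of a product: if $0\le k<n_i-n_j+n_i'-n_j'$, then either $k<n_i-n_j$ or $0\le k-(n_i-n_j)<n'_i-n'_j$.

To bound the poles, write $\prod_{n'\ne n}(z-e_1(q^{n'}y))=\sum_rc_r(y)z^r$, where $n'$ runs over the support of $O$. Then
\begin{equation}\label{eq: lagrange}
O_n(y)\prod_{n'\ne n}\big(e_1(q^ny)-e_1(q^{n'}y)\big)=\sum_rc_r(y)\,(Oe_1^r)(y)
\end{equation}
is a Laurent polynomial. Since $q$ is transcendental, the linear form indexed by $n'$ is proportional to $y_i-q^ky_j$ only if $n'$ is obtained from $n$ by replacing $(n_i,n_j)$ with $(n_j-k,n_i+k)$. So $y_i-q^ky_j$ divides the product at most once.
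\end{proof}

Formula \eqref{eq: lagrange} also shows that a difference operator is determined by its action on symmetric polynomials.

The density of $d\omega_K$ is a constant multiple of
\[
\omega(y)=\prod_{i\ne j}\frac{\theta(y_i/y_j)}{\theta(ty_i/y_j)}.
\]
It is invariant under all $T^n$ and vanishes to second order along $y_i=q^ky_j$. By Lemma \ref{lem: poles}, we may define
\[
\tau(O)=\int O_0(y)\,d\omega_K(y),\qquad O\in\cA.
\]
This is the Schur index with line operators inserted; see \cite{GKL,GT}.

\begin{lemma}\label{lem: trace}
We have $\tau(D_fO)=\tau(OD_f)$ for all $O\in\cA$ and all symmetric polynomials $f$.
\end{lemma}

\begin{proof}
We may assume that $f=e_r$. Put $H_I(y)=O_{-I}(y)A_I(q^{-I}y)$. Then
\[
(OD_{e_r})_0=\sum_{|I|=r}H_I(y),\qquad (D_{e_r}O)_0=\sum_{|I|=r}H_I(q^Iy).
\]
So it suffices to show that $\omega H_I$ has no poles on the tori where $|y_i|=\rho$ for $i\in I$ and $|y_j|=1$ for $j\notin I$, with $q\le\rho\le1$. The poles of $H_I$ have order at most two and are cancelled by the zeros of $\omega$. The poles of $\omega$ meeting these tori are simple and lie at $y_i/y_j=t$ and $y_i/y_j=p$, with $i\in I$ and $j\notin I$. The first is a zero of $O_{-I}$ by Lemma \ref{lem: poles}. The second is a zero of $A_I(q^{-I}y)$.
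\end{proof}

\subsection{S-duality of the trace}

Let $U_a=D_{1/\Phi(as)}$, an invertible element of $\cA[[a]]$. The next formula is of the type found by Kirillov and Noumi \cite{KN}. Its leading term in $a$ reflects Cherednik's projective action of $SL_2(\Z)$ \cite{Ch}.

\begin{lemma}\label{lem: KN}
We have
\[
U_a\,\prod_{i}(1-zy_i)\;U_a^{-1}=\sum_IA_I(y)\prod_{i\in I}(azy_i)\prod_{j\notin I}(1-zy_j)\;T^I.
\]
\end{lemma}

\begin{proof}
Let $b=at^{(K-1)/2}$. On symmetric polynomials in $K$ variables, $\Delta(b)$ is a scalar multiple of $U_a$, and
\[
\frac{\Delta(qc)}{\Delta(c)}=\prod_{i=1}^K(1-ct^{1-i})^{-1}\sum_I(-ac/b)^{|I|}A_IT^I.
\]
Apply Lemma \ref{lem: saal} with $(qc,b,c,z/c)$ in place of $(a,b,c,w)$. On its right side, $G(qz,z)=\prod_i(1-zy_i)$. On its left side,
\[
G(qz,zb/c)\,T^I\,G(zb/c,z)=\prod_{i\in I}(1-zby_i/c)\prod_{j\notin I}(1-zy_j)\;T^I.
\]
Letting $c\to0$ gives the claim.
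\end{proof}

\begin{proposition}\label{prop: tHooft}
For every symmetric Laurent polynomial $f$, we have $\tau(D_f)=\int f\,d\omega_K$.
\end{proposition}

\begin{proof}
Both sides vanish if $f$ is homogeneous of nonzero degree. So we may assume that $f=ge_K^{-k}$, where $g$ is a homogeneous symmetric polynomial of degree $Kk$.

Let $\gamma$ be the automorphism of the algebra of difference operators that fixes functions and sends $T_i$ to $y_iT_i$. By Lemma \ref{lem: KN}, $U_ae_rU_a^{-1}$ is a polynomial in $a$ with leading term $(-a)^r\gamma(D_{e_r})$. Hence $U_agU_a^{-1}$ has leading term $(-a)^{Kk}\gamma(D_g)$.

Let $\mathbf k=(k,\dots,k)$ and $\pi(s)=\prod_i(as_i)_k$. Since $D_he_K=e_KD_{h(qs)}$ for every $h$, we have $U_ae_K^kU_a^{-1}=e_K^kD_\pi$. Therefore
\[
O:=g\,D_\pi\,e_K^{-k}\,T^{-\mathbf k}\qquad\text{satisfies}\qquad U_aOU_a^{-1}=(U_agU_a^{-1})\,e_K^{-k}\,T^{-\mathbf k}.
\]
By Lemma \ref{lem: trace}, these two operators have the same trace. We compare the coefficients of $(-a)^{Kk}$, writing $C=q^{Kk(k-1)/2-Kk^2}$. For $O$, the coefficient is multiplication by $Cf$. For $U_aOU_a^{-1}$, it is $\gamma(D_g)e_K^{-k}T^{-\mathbf k}$. Since $\gamma(T^{\mathbf k})=q^{Kk(k-1)/2}e_K^kT^{\mathbf k}$, the coefficient of $T^0$ in this operator is $C(D_g)_{\mathbf k}=C(D_f)_0$. The proposition follows.
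\end{proof}

\subsection{Coefficients of Macdonald operators}

For $y'=q^ny$, write $O(y,y')=O_n(y)$, so that composition of operators is matrix multiplication. Let $\bar f(s)=f(s^{-1})$. Then
\begin{equation}\label{eq: symmetries}
D^t_f(y,y')=D^t_{\bar f}(y^{-1},y'^{-1}),\qquad D^t_f(y,y')=V_n(y)\,D^p_{\bar f}(y',y).
\end{equation}
Indeed, both identities are preserved under products of the $f$'s and are clear for $e_K^{\pm1}$. For $e_r$, they follow from the formula for $A_I$, using $\bar e_r=e_{K-r}/e_K$ and $q=tp$.

We also need a theorem of Noumi and Sano \cite{NS}. In our notation, it says that for $f=\Phi(t\alpha s)/\Phi(\alpha s)$, viewed as a power series in $\alpha$,
\begin{equation}\label{eq: NS}
D^t_f=\sum_{n\in\Z_{\ge0}^K}\big(\alpha p^{(K-1)/2}\big)^{|n|}\,V_n(y)\prod_{i,j}\frac{(ty_i/y_j)_{n_i}}{(qy_i/y_j)_{n_i}}\;T^n.
\end{equation}

Put $\hat\alpha=\alpha t^{(K-1)/2}$. For $n\in\Z^K$ and $y\in\TT^K$, let $y_+=q^{n_+}y$ and $y_-=q^{-n_-}y$, and define
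\begin{equation}\label{eq: psi}
\psi^t_n(y;\alpha)=\hat\alpha^{\|n\|}\sum_{\ell(\lambda)\le K}p^{|\lambda|}\prod_{i=1}^K\frac{\Phi(p\alpha^2q^{\lambda_i}t^{K-i})}{\Phi(\alpha^2q^{\lambda_i}t^{K-i})}\,P_\lambda(y_+)\,Q_\lambda(y_-^{-1}).
\end{equation}
All entries of $y_+$ and $y_-^{-1}$ have modulus at most $1$. So $\psi_n^t$ is holomorphic for $|\alpha|<1$. On compact subsets of this disc,
\begin{equation}\label{eq: bound}
|\psi_n^t(y;\alpha)|\le C\,|\hat\alpha|^{\|n\|},
\end{equation}
with $C$ independent of $n$ and $y$.

\begin{proposition}\label{prop: psi}
Let $f=\Phi(p\alpha s^\pm)/\Phi(\alpha s^\pm)$. If the $y_i$ are distinct, then as power series in $\alpha$,
\[
\psi^t_n(y;\alpha)=\frac{\Phi(qy/y)}{\Phi(py/y)}\,D^t_f(q^ny,y).
\]
\end{proposition}

\begin{proof}
Let $\cK(z,y)=\Phi(qz/y)/\Phi(pz/y)$ and $h=\Phi(p\alpha s)/\Phi(\alpha s)$, so that $f=h\bar h$. Interchange $t$ and $p$ in \eqref{eq: NS} and use \eqref{eq: symmetries}. For $z=q^ky$ with $k\in\Z^K_{\ge0}$, this gives
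\begin{equation}\label{eq: Hpm}
D^t_{\bar h}(z,y)=\hat\alpha^{|k|}\,\frac{\cK(z,y)}{\cK(y,y)},\qquad D^t_h(y,z)=\hat\alpha^{|k|}\,\frac{\cK(z,y)}{\cK(z,z)},
\end{equation}
and all other entries vanish. Hence
\begin{equation}\label{eq: HH}
\cK(y,y)\,D^t_f(q^ny,y)=\sum_{k\ge n_+}\hat\alpha^{2|k|-|n|}\,\frac{\cK(q^ky,q^ny)\,\cK(q^ky,y)}{\cK(q^ky,q^ky)}.
\end{equation}

On the other hand, let $h'$ be obtained from $h$ by replacing $\alpha$ with $\alpha\hat\alpha$. The product over $i$ in \eqref{eq: psi} is the eigenvalue of $D_{h'}$ on $P_\lambda$. The operator $D_{h'}$ involves only nonnegative shifts, and \eqref{eq: cauchy} gives $\sum_\lambda p^{|\lambda|}P_\lambda(z)Q_\lambda(y_-^{-1})=\cK(z,y_-)$ when all $|z_i|\le1$. So by \eqref{eq: Hpm},
\[
\psi_n^t(y;\alpha)=\hat\alpha^{\|n\|}\sum_{k\ge n_+}\hat\alpha^{2|k|-2|n_+|}\,\frac{\cK(q^ky,y_+)\,\cK(q^ky,y_-)}{\cK(q^ky,q^ky)}.
\]
The $2K$ entries of $(y_+,y_-)$ are a permutation of those of $(q^ny,y)$, and $\|n\|-2|n_+|=-|n|$. Thus this sum agrees with \eqref{eq: HH} term by term.
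\end{proof}

\section{From integrals to bilateral series}\label{sec: bilateral}

In this section, we evaluate the integral over the largest node of the NS5--NS5$'$ junction. Let $R=N+K$, and let $a,b$ be $R$-tuples with $0<|a_j|,|b_j|<1$.

\subsection{Gustafson's integral}

For $c\ne0$, we have
\begin{equation}\label{eq: gus}
\int\frac{\theta(c\det w)}{\Phi(aw)\Phi(b/w)}\,d\nu_R(w)=\frac{\Phi(c\det b)\,\Phi(qc^{-1}\det a)}{\Phi(ab)}.
\end{equation}
For $R=1$, this is a classical $q$-beta integral, a limit of the Askey--Roy integral \cite[Ch.~4]{GaRa}. The general case reduces to it by Gustafson's $SU(R)$ integral \cite{Gus94}. The latter states that the push-forward of $d\nu_R/(\Phi(aw)\Phi(b/w))$ under $z=\det w$ has density
\[
\frac{\Phi(q)\,\Phi(\det a\det b)}{\Phi(ab)\,\Phi(z\det a)\,\Phi(z^{-1}\det b)}.
\]

\subsection{The transformation}

The next formula is a half-index identity of the kind predicted in \cite{DGP} for dual boundary conditions of three-dimensional gauge theories. For $K=0$ it is \eqref{eq: gus}, and for $N=0$ it is the multiple ${}_1\psi_1$ sum of \cite{Gus87}.

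\begin{proposition}\label{prop: wall}
Let $\zeta\ne0$, and suppose that $\epsilon=q^{(1-K)/2}\zeta\det b$ and $\epsilon'=q^{(1-K)/2}\zeta^{-1}\det a$ have modulus less than $1$. Then for $y\in\TT^K$ with distinct entries,
\begin{multline*}
\int\frac{F(w/y)\,F(\zeta\det w\det y)}{\Phi(aw)\,\Phi(b/w)}\,d\nu_N(w)\\
=\frac{\Phi(\epsilon)\Phi(\epsilon')\,\Phi(q^{1/2}ay)\,\Phi(q^{1/2}b/y)}{\Phi(ab)\,\Phi(qy/y)}\sum_{n\in\Z^K}(\zeta\det b)^{|n|}\,V_n(y)\prod_{i=1}^K\prod_{j=1}^R\frac{(q^{1/2}y_i/b_j)_{n_i}}{(q^{1/2}a_jy_i)_{n_i}}.
\end{multline*}
After multiplication by $V(y)$, the series converges absolutely, uniformly for $y\in\TT^K$ and locally uniformly in $a,b,\zeta$.
\end{proposition}

\begin{proof}
We may assume that $K\ge1$.

\textbf{Step 1:} We write both integrals as determinants. Put $c=q^{(K+1)/2}\zeta$. Let $\Theta$ be the $R$-dimensional space of holomorphic functions on $\C^\times$ satisfying $f(qz)=c^{-1}(-z)^{-R}f(z)$. For any tuple $z$, let $\delta(z)=\prod_{i<j}z_j\theta(z_i/z_j)$. The function
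\[
W(z_1,\dots,z_R)=\theta(c\det z)\,\delta(z)
\]
is antisymmetric and belongs to $\Theta$ in each variable. So it is a constant multiple of $\det(f_i(z_j))$ for any basis $f_i$ of $\Theta$. Define functionals on $\Theta$ by
\[
\ell_i(f)=\Phi(q)\int_{\TT}\frac{z^{1-i}f(z)}{\Phi(az)\Phi(b/z)}\,dz,\qquad 1\le i\le R,
\]
where, as always, $dz$ is Haar measure. Since $d\nu_n=\frac1{n!}\Phi(q)^n\delta(w)V(w^{-1})\,dw$, formula \eqref{eq: gus} says that
\begin{equation}\label{eq: det1}
(\ell_1\otimes\dots\otimes\ell_R)W=\Phi(q^K\epsilon)\Phi(\epsilon')/\Phi(ab).
\end{equation}
Let $\mathcal I$ be the integral in the proposition, and let $\eta=q^{-1/2}y$. In the same way,
\begin{equation}\label{eq: det2}
(\ell_1\otimes\dots\otimes\ell_N)\,W(\,\cdot\,,\eta)=(\det\eta)^N\delta(\eta)\,\mathcal I.
\end{equation}

\textbf{Step 2:} We construct $K$ elements of $\Theta$ annihilated by $\ell_1,\dots,\ell_N$. For $1\le k\le K$, put $g_k(z)=z^{N+k-1}\Phi(qaz)\Phi(b/z)$ and
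\[
\varphi_k(z)=\sum_{n\in\Z}c^n(-z)^{Rn}q^{Rn(n-1)/2}\,g_k(q^nz)=g_k(z)\sum_{n\in\Z}(q^{k-1}\epsilon)^n\prod_{j=1}^R\frac{(qz/b_j)_n}{(qa_jz)_n}.
\]
The ratios of successive terms tend to $q^{k-1}\epsilon$ as $n\to+\infty$ and to $q^{K-k}\epsilon'$ as $n\to-\infty$, locally uniformly in all variables. So the series converges absolutely and locally uniformly. The first expression shows that $\varphi_k\in\Theta$. The second gives
\[
\ell_i(\varphi_k)=\Phi(q)\sum_{n\in\Z}(q^{k-1}\epsilon)^n\int_{\TT} z^{N+k-i}\prod_{j=1}^R\frac{(qz/b_j)_n}{(a_jz)_{n+1}}\,dz.
\]
For $n<0$, the product has no poles in $|z|\ge1$ and is $O(z^{-R})$ at infinity. These terms vanish, because $N+k-i<R$. For $n\ge0$, the product has no poles in $|z|\le1$ and equals $1$ at $z=0$. Therefore
\begin{equation}\label{eq: triangular}
\ell_i(\varphi_k)=0\quad(1\le i<N+k),\qquad \ell_{N+k}(\varphi_k)=\frac{\Phi(q)}{1-q^{k-1}\epsilon}.
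\end{equation}

\textbf{Step 3:} By \eqref{eq: triangular}, the $\varphi_k$ are linearly independent. Complete them to a basis of $\Theta$. In this basis, the left sides of \eqref{eq: det1} and \eqref{eq: det2} are block triangular determinants with the same $N\times N$ block. Comparing them gives
\[
(\det\eta)^N\delta(\eta)\,\mathcal I=\frac{\Phi(\epsilon)\Phi(\epsilon')}{\Phi(ab)\,\Phi(q)^K}\,\det\big(\varphi_k(\eta_i)\big).
\]
Now $\Phi(q)^K\delta(\eta)=V(\eta)\Phi(qy/y)$. The Vandermonde identity gives
\[
\det\big(\varphi_k(\eta_i)\big)=(\det\eta)^N\Phi(qa\eta)\Phi(b/\eta)\sum_{n\in\Z^K}\epsilon^{|n|}\,V(q^n\eta)\prod_{i,j}\frac{(q\eta_i/b_j)_{n_i}}{(qa_j\eta_i)_{n_i}}.
\]
This proves the formula. The convergence statement follows from Step 2.
\end{proof}

\section{S-duality}\label{sec: proofs}

In this section, we combine the preceding results to prove the three main theorems.

\subsection{NS5$'$--D5 junctions}

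\begin{proof}[Proof of Theorem \ref{thm: X}]
Let $n_1\le n_2\le n_3\le n_4$ be the four ranks. By \S\ref{sec: conv}, we may assume that $v<t^{n_4}$.

Rotating $u$ and $s$ simultaneously in \eqref{eq: J} shows that each monomial in the Taylor series of $Z_{L,K}$ is a monomial in the four products $\alpha_+\alpha_-$, $\beta_+\beta_-$, and $\alpha_\pm\beta_\mp$. By Theorem \ref{thm: reduction}, this series converges on $\cU$. So the value of $Z_{L,K}$ at a point of $\cU$ depends only on these products. Moreover, \eqref{eq: exchange} holds whenever both of its arguments lie in $\cU$.

Let $(N,L,M,K)$ be an ordering of the ranks with $M\ge K$ and $N+M\ge L+K$. Let $[N,L\,|\,M,K]$ denote the value of $Z_{L,K}$ at a point of $\cU$ with
\[
\alpha_+\alpha_-=t^{N-L+1},\qquad\beta_+\beta_-=t^{M-K+1},\qquad\alpha_\pm\beta_\mp=t^{1+(N+M-L-K)/2}x^{\pm1}.
\]
Such a point exists: take $\beta_-=t^{1/2}$. Whenever both sides are defined, \eqref{eq: exchange} and \eqref{eq: reduction} give, respectively,
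\begin{equation}\label{eq: moves}
[N,L\,|\,M,K]=[N,K\,|\,M,L],\qquad [N,L\,|\,M,K]=[L,N\,|\,M,K].
\end{equation}

Now consider an arbitrary arrangement $\ranks NMLK$, and put $\phi(r)=\Phi_2(q^{1/2}t^{(1+|r|)/2}x^\pm)$. In both cases of its definition, $E=\phi(N+K-L-M)/\phi(d+e)$. Also $\prod_{j=1}^d\Phi(t^j)=\Phi_2(t)/\Phi_2(t^{d+1})$. So the quotient in the theorem equals
\[
\Phi_2(t)^{-2}\,[\max(N,L),\min(N,L)\,|\,\max(M,K),\min(M,K)].
\]
The substitution $(u,s)\mapsto(s^{-1},u^{-1})$ shows that it is unchanged when the two columns are interchanged. Hence it depends only on the splitting of the four ranks into two unordered pairs. There are three splittings, and \eqref{eq: moves} gives
\[
[n_2,n_1\,|\,n_4,n_3]=[n_2,n_3\,|\,n_4,n_1]=[n_3,n_2\,|\,n_4,n_1]=[n_3,n_1\,|\,n_4,n_2].
\]
The first, third, and fourth terms represent the three splittings. This proves the symmetry. The last assertion follows because rotating the array preserves $|N+K-L-M|$.
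\end{proof}

\subsection{Y-junctions}

\begin{proof}[Proof of Theorem \ref{thm: Y}]
Theorem \ref{thm: X} now holds for all $t$ and $p$, so we may fix them and let $n\to\infty$ in $\sX\ranks nNLM$. Then $\alpha_\pm\to0$, while $E$ and the denominator in Theorem \ref{thm: X} tend to $1$. The quotient in that theorem therefore tends to $\sY_{L,M,N}/\Phi_2(t)$. It is symmetric in $L,M,N$ for each $n$, and hence so is its limit.
\end{proof}

\subsection{NS5--NS5$'$ and D5--D5$'$ junctions}

\begin{proof}[Proof of Theorem \ref{thm: N}]
Let $\alpha=t^{(l+1)/2}$ and $\beta=p^{(m+1)/2}$. Apply Proposition \ref{prop: wall} to the integral over $w$, with
\[
a=(t^{1/2}u^{-1},\,p^{1/2}s^{-1}),\qquad b=(t^{1/2}u,\,p^{1/2}s),\qquad \zeta=\frac{x}{\det u\det s}.
\]
Here $\zeta\det b=xt^{L/2}p^{M/2}$, $\epsilon=\alpha\beta x$, and $\epsilon'=\alpha\beta x^{-1}$, so the hypotheses hold. The factor
\[
\Phi(ab)=\Phi(tu/u)\,\Phi(ps/s)\,F(u/s)
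\]
cancels $F(u/s)$ and turns $d\nu_L\,d\nu_M$ into $d\mu_L^t\,d\mu_M^p$. If $K=0$, this completes the proof. Assume that $K\ge1$.

The zeros of $d\nu_K$ absorb $1/V(y)$, so we may integrate the series term by term. In the $n$th term, the factors depending on $u$ are
\[
\frac{\Phi(tv(y/u)^\pm)}{\Phi(v(y/u)^\pm)}\prod_{i,j}\frac{(vy_i/u_j)_{n_i}}{(tvy_i/u_j)_{n_i}}
=t^{L|n_-|}\,\frac{\Phi(tvy_+/u)\,\Phi(tvu/y_-)}{\Phi(vy_+/u)\,\Phi(vu/y_-)}.
\]
For negative $n_i$, this uses $(vz)_{-k}/(tvz)_{-k}=t^k(v/z)_k/(tv/z)_k$, which holds because $tv^2=q$. Expand the right side by \eqref{eq: cauchy} and integrate by \eqref{eq: orth}. For $\ell(\lambda)\le K$,
\[
\sI_L^t\,\frac{(t^L)_\lambda}{(pt^L)_\lambda}=\sI_l^t\prod_{i=1}^K\frac{\Phi(p\alpha^2q^{\lambda_i}t^{K-i})}{\Phi(\alpha^2q^{\lambda_i}t^{K-i})}.
\]
Since $\hat\alpha=t^{L/2}$, the integral over $u$ equals $\sI_l^t\,t^{-L|n|/2}\psi_n^t(y;\alpha)$. Likewise, the integral over $s$ equals $\sI_m^p\,p^{-M|n|/2}\psi_n^p(y;\beta)$. Thus
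\[
\sN_{K;l,m}=\sI_l^t\,\sI_m^p\,\Phi(\alpha\beta x^\pm)\,\mathcal F(\alpha,\beta),\qquad
\mathcal F(\alpha,\beta)=\sum_{n\in\Z^K}x^{|n|}\int V_n\,\psi_n^t(y;\alpha)\,\psi_n^p(y;\beta)\,\frac{d\nu_K(y)}{\Phi(qy/y)}.
\]

We now regard $\alpha$ and $\beta$ as free variables. On the torus, $|V(y)V_n(y)|\le Cq^{-(K-1)\|n\|/2}$. By \eqref{eq: bound}, the $n$th term of $\mathcal F$ is then $O(|\alpha\beta|^{\|n\|})$, locally uniformly for $|\alpha|,|\beta|<1$. So $\mathcal F$ is holomorphic on this bidisc, and it suffices to compute its Taylor series. Put
\[
f(s)=\frac{\Phi(p\alpha s^\pm)}{\Phi(\alpha s^\pm)},\qquad g(s)=\frac{\Phi(t\beta s^\pm)}{\Phi(\beta s^\pm)}.
\]
Proposition \ref{prop: psi}, applied as stated and with $t$ and $p$ interchanged, gives
\[
\mathcal F=\sum_n\int x^{|n|}\,V_n(y)\,D^p_g(q^ny,y)\,D^t_f(q^ny,y)\,d\omega_K(y).
\]
Since $g=\bar g$, \eqref{eq: symmetries} shows that $x^{|n|}V_n(y)D^p_g(q^ny,y)=D^t_{g(xs)}(y,q^ny)$. The sum over $n$ is therefore the coefficient of $T^0$ in $D^t_{g(xs)}D^t_f$. By Proposition \ref{prop: tHooft},
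\[
\mathcal F=\tau\big(D^t_{f(s)g(xs)}\big)=\int f(s)\,g(xs)\,d\omega_K(s).
\]
This is the integral in the definition of $\sD_{K;l,m}$, and the theorem follows.
\end{proof}

\appendix

\section{Exchange, reduction, and S-duality in rank one}\label{app}

Here we spell out the smallest cases in terms of Heine's series ${}_2\phi_1(a,b;c;z)$, for which we refer to \cite[Ch.~1]{GaRa}.

\subsection{Exchange}

By the $q$-binomial theorem, $J_{0,1}=\sI_1^t\,{}_2\phi_1(a,b;q;z)$, where $a=v\alpha_+/\beta_+$, $b=v\alpha_-/\beta_-$, and $z=\beta_+\beta_-$. There is a similar formula for $J_{1,0}$. So \eqref{eq: exchange} for $(L,K)=(0,1)$ is Heine's $q$-analog of Euler's transformation:
\[
\Phi(z)\,{}_2\phi_1(a,b;q;z)=\Phi(abz/q)\,{}_2\phi_1(q/a,q/b;q;abz/q).
\]
Taking $a,b\to0$ and $z=t$ gives $\sY_{0,1,1}=\sY_{1,0,1}$, that is,
\[
\sum_{k\ge0}\frac{t^k}{(q)_k^2}=\frac1{\Phi(t)}\sum_{k\ge0}\frac{q^{k^2}t^k}{(q)_k^2}.
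\]

\subsection{Reduction}

For $(L,K)=(1,0)$ and $r=1$, the condition $\alpha_+\alpha_-=1$ puts the argument of the series for $J_{1,0}$ on its circle of convergence. Formula \eqref{eq: reduction} becomes
\[
\lim_{z\to1}\Phi(z)\,{}_2\phi_1(a,b;q;z)=\frac{\Phi(a)\Phi(b)}{\Phi(q)}.
\]
This holds because the coefficients of the series tend to $\Phi(a)\Phi(b)/\Phi(q)^2$.

\subsection{The NS5--NS5$'$ junction}

For $K=1$ we have $D_f=f(T)$, and Proposition \ref{prop: tHooft} is immediate. For $n\ge0$, Proposition \ref{prop: psi} reads
\[
\frac{\Phi(p\alpha^2)}{\Phi(\alpha^2)}\,{}_2\phi_1(t,\alpha^2;p\alpha^2;pq^n)=\frac{\Phi(q^{n+1})}{\Phi(pq^n)}\,{}_2\phi_1(p,pq^n;q^{n+1};\alpha^2),
\]
which is Heine's first transformation. It says that $\psi_n^t$ is $\Phi(q)/\Phi(p)$ times the $n$th Fourier coefficient of $f$. The last step in the proof of Theorem \ref{thm: N} is then Parseval's identity.

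\end{document}
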